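# A short proof of almost positive curvature on the Gromoll–Meyer sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eschenburg and Kerin showed that a two-parameter family of left invariant metrics on $Sp(2)$ induces almost positive curvature on the Gromoll–Meyer sphere, and they determined the points that carry a flat plane. We give a short, self-contained proof of their full theorem without classifying the flat planes of $Sp(2)$. Since no nonzero scalar matrix is horizontal, all horizontal flat planes have a single normal form, from which the zero set is read off. The proof covers a three-parameter family at no extra cost.

## 1. Introduction

Let $G=Sp(2)$, and let $U\cong Sp(1)$ act on $G$ by
$$q\cdot g=\operatorname{diag}(q,1)\,g\,q^{-1}.$$
The action is free, and $M=G/U$ is an exotic $7$-sphere [GM]. Let $\pi:G\to M$ be the projection. We always write $(a,b)$ for the first row of $g\in G$. Thus $|a|^2+|b|^2=1$, and $q\in U$ conjugates both $a$ and $b$ by $q$.

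On $\mathbb H$ we use $\langle u,v\rangle=\operatorname{Re}(\bar uv)$. For $u\ne0$, $\operatorname{Ad}(u)$ is the rotation $v\mapsto uvu^{-1}$ of $\operatorname{Im}\mathbb H$. We write elements of $\mathfrak g=\mathfrak{sp}(2)$ as
$$P=\begin{pmatrix}p_1&-\bar p_0\\ p_0&p_2\end{pmatrix},\qquad p_0\in\mathbb H,\quad p_1,p_2\in\operatorname{Im}\mathbb H,\qquad p_3:=p_1+p_2 .$$
Let $Q(P,P')=\operatorname{Re}\operatorname{tr}(P^*P')$ be the bi-invariant metric. For $\lambda_1,\lambda_2,\lambda_3>0$ put
$$\Psi P=P+\operatorname{diag}(\lambda_1p_1,\lambda_2p_2)+\lambda_3p_3I .$$
Then $Q(\Psi P,P')=Q(P,P')+\sum_{i=1}^3\lambda_i\langle p_i,p_i'\rangle$, so $\Psi$ is symmetric and positive definite. It commutes with $P\mapsto qPq^{-1}$ for $q\in Sp(1)$. Hence
$$\langle gP,gP'\rangle_\lambda=Q(\Psi^{-1}P,P')$$
is a left invariant and $U$-invariant metric on $G$.

The metrics of [EK] agree with $Q$ on off-diagonal matrices. They scale it by $\sigma$ on the matrices $\operatorname{diag}(v,-v)$ and by $\sigma\tau$ on the matrices $\operatorname{diag}(v,v)$, where $0<\sigma,\tau<1$. They are the case
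$$\lambda_1=\lambda_2=\frac1\sigma-1,\qquad 2\lambda_3=\frac1{\sigma\tau}-\frac1\sigma .$$

Give $M$ the quotient metric. Call a plane *flat* if its sectional curvature is zero, and let $Z\subset M$ be the set of points that carry a flat plane.

**Theorem.** *For all $\lambda_1,\lambda_2,\lambda_3>0$, the manifold $M$ has nonnegative sectional curvature, and $\pi(g)\in Z$ if and only if one of the following holds:*

- **(Z1)** $ab\neq0$ *and* $\det\big(I-\operatorname{Ad}(a^{-1})-\operatorname{Ad}(b^{-1})\big)=0$;
- **(Z2)** $|a|=|b|$, $\ |\operatorname{Im}a|\ge|a|/2$, *and* $n:=\operatorname{Im}(a^{-1}b)$ *is orthogonal to* $n-2a^{-1}na$;
- **(Z3)** $b=0$ *and* $|\operatorname{Im}a|\ge1/2$;
- **(Z4)** $a=0$ *and* $|\operatorname{Im}b|\ge1/2$.

*These four sets lie in a real analytic subvariety of $M$ of codimension at least one. In particular, $M$ has positive curvature on an open dense set of full measure.*

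A matrix in $Sp(2)$ is diagonal if $b=0$ and off-diagonal if $a=0$. So these are exactly the four sets of [EK], and for $\lambda_1=\lambda_2$ this is [EK, Theorems 1.1 and 4.6].

### Previous work

Gromoll and Meyer [GM] obtained nonnegative curvature on $M$, positive on an open set. Wilhelm [W] first obtained almost positive curvature, from a metric on $G$ that is neither left nor right invariant. Eschenburg [E2] proposed a left invariant metric, but the proof had an error. Eschenburg and Kerin [EK] repaired this with a second Cheeger deformation. They classify all flat planes of $G$ into three types, the last with two signs. They then decide in five lemmas where each type is horizontal. Theirs is the simplest complete proof I know of.

Strictly positive curvature on $M$ was proposed by Petersen and Wilhelm [PW]. Constructions are given in the 2026 preprints of Ouyang [Ou], Guo–Fang–Lu [GFL] and He–Liu–Yau [HLY]. After $g\mapsto g^{-1}$, Ouyang's metric is left invariant, so his result gives the bare existence statement of [EK] with empty zero set. It requires a third-order curvature expansion with uniform error estimates, and it concerns different metrics. The paper [GFL] studies the flat planes of an Eschenburg–Kerin metric, but quotes their classification from [EK].

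### What is new

The new step is the proof of Lemma 2, which uses horizontality *before* solving any bracket equation. This gives one normal form in a few lines, and on that form flatness is a single commutator equation. The flat planes of $G$ are never classified, and the types that [EK] must find and then discard do not arise. What remains is one dichotomy. Each half is a chain of equivalences, so no separate converses are needed. The extension to $\lambda_1\neq\lambda_2$ is a by-product.

The other ingredients are known, and we prove them in the form needed.

- Lemma 1 is Cheeger's construction [C] in the usual dual variables; see [E1] and [K, §1]. The two deformations are combined into one submersion, as in [GFL, §2].
- The vanishing of the O'Neill term is due to Eschenburg [E1] and Wilking [Wi], and was generalized by Tapp [T].
- The final equations in §4 are those of [EK]. The polar form (A) also appears in [GFL, §§3–4].

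From Riemannian geometry we use only O'Neill's formula and the curvature of a bi-invariant metric. We also use three elementary facts about quaternions.

- Each of the conditions $\bar uv\in\mathbb R$ and $v\bar u\in\mathbb R$ says that $u,v$ are linearly dependent over $\mathbb R$.
- For imaginary $u,v$ we have $[u,v]=2\,u\times v$, so they commute exactly when they are dependent.
- The quaternions that anticommute with a nonzero imaginary $y$ form the plane $y^\perp\subset\operatorname{Im}\mathbb H$.

## 2. Flat planes are commuting pairs

Let $N_g$ be the space of all $P\in\mathfrak g$ with $(gPg^{-1})_{11}=p_1+p_2$, that is,
$$ap_1\bar a+bp_2\bar b+2\operatorname{Im}(bp_0\bar a)=p_1+p_2. \tag{1}$$

**Lemma 1.** *$M$ has nonnegative curvature, and $P\mapsto d\pi(g\,\Psi P)$ is an isomorphism $N_g\to T_{\pi(g)}M$. Independent $P,P'\in N_g$ give a flat plane if and only if*
$$[P,P']=0\qquad\text{and}\qquad[p_i,p_i']=0\quad(i=1,2,3). \tag{2}$$

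*Proof.* Give $L=G\times Sp(1)^3$ the bi-invariant product metric that is $Q$ on $G$ and $\lambda_i^{-1}\langle\ ,\ \rangle$ on the $i$-th factor $Sp(1)$. Define
$$m:L\to G,\qquad m(g,q_1,q_2,q_3)=g\operatorname{diag}(q_1,q_2)\,q_3 .$$
Let $(q,k_1,k_2,k_3)\in Sp(1)^4$ act isometrically on $L$ by sending $(g,q_1,q_2,q_3)$ to
$$\big(\operatorname{diag}(q,1)\,g\operatorname{diag}(k_1,k_2)^{-1},\ k_1q_1k_3^{-1},\ k_2q_2k_3^{-1},\ k_3q_3q^{-1}\big).$$
The orbits are the fibres of $\pi\circ m$, and the orbits of the subgroup $q=1$ are the fibres of $m$. So it suffices to work at the points $(g,1,1,1)$.

At such a point $dm(gA,v_1,v_2,v_3)=g\,(A+\operatorname{diag}(v_1,v_2)+v_3I)$. Therefore the vector $\widehat P=(gP,\lambda_1p_1,\lambda_2p_2,\lambda_3p_3)$ satisfies
$$\langle\widehat P,\xi\rangle_L=Q\big(P,\,g^{-1}dm(\xi)\big)\qquad\text{for every tangent vector }\xi. \tag{3}$$
By (3) and a dimension count, the vectors $\widehat P$ form the orthogonal complement of $\ker dm$. Also $dm(\widehat P)=g\,\Psi P$ and $|\widehat P|_L^2=Q(P,\Psi P)=|g\,\Psi P|_\lambda^2$. Thus $m$ is a Riemannian submersion, and hence so is $\pi\circ m$.

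The space $g^{-1}\ker d\pi$ consists of the matrices $g^{-1}\operatorname{diag}(v,0)\,g-vI$ with $v\in\operatorname{Im}\mathbb H$. The $Q$-product of such a matrix with $P$ is $\langle(gPg^{-1})_{11}-p_3,\,v\rangle$. By (3), the horizontal space of $\pi\circ m$ is therefore $\{\widehat P:P\in N_g\}$. This gives the isomorphism.

Let $\theta=\ell^{-1}d\ell$ and $\theta'=d\ell\,\ell^{-1}$ be the Maurer–Cartan forms of $L$. For orthonormal horizontal vector fields $\xi,\eta$, O'Neill's formula [ON] gives the curvature of the projected plane as
$$\tfrac14\big|[\theta\xi,\theta\eta]\big|^2+\tfrac34\big|[\xi,\eta]^{\rm vert}\big|^2\ \ge0 .$$
The second term vanishes wherever the first does. Indeed, $Sp(1)^4$ acts by left and right translations, so the vertical spaces are spanned by fields $V(\ell)=C\ell-\ell D$ with fixed $C,D$ in the Lie algebra of $L$. The dual one-form $\omega=\langle C,\theta'\rangle-\langle D,\theta\rangle$ annihilates $\xi$ and $\eta$. So the Maurer–Cartan equations give
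$$-\langle V,[\xi,\eta]\rangle=d\omega(\xi,\eta)=\big\langle C,\operatorname{Ad}_\ell[\theta\xi,\theta\eta]\big\rangle+\big\langle D,[\theta\xi,\theta\eta]\big\rangle .$$
Hence $\widehat P,\widehat{P'}$ project to a flat plane exactly when $[\theta\widehat P,\theta\widehat{P'}]=0$, which is (2). ∎

Neither (1) nor (2) involves the parameters $\lambda_i$, and they play no further role.

## 3. One normal form

**Lemma 2.** *$\pi(g)\in Z$ if and only if $N_g$ contains two commuting matrices*
$$X=\begin{pmatrix}t&-\bar x\\ x&t\end{pmatrix},\qquad Y=\begin{pmatrix}y&0\\0&z\end{pmatrix},\qquad\text{with } x\ne0,\ \ y\ne z .$$

*Proof.* First, $N_g$ contains no nonzero scalar matrix $uI$, because (1) would give
$$2|u|=|au\bar a+bu\bar b|\le|u| .$$

Let $P,P'\in N_g$ be independent and satisfy (2). Then
$$2\operatorname{Im}(\bar p_0p_0')=[p_1,p_1']-[P,P']_{11}=0,$$
$$[p_1-p_2,\ p_1'-p_2']=2[p_1,p_1']+2[p_2,p_2']-[p_3,p_3']=0 .$$
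By the first line, $p_0$ and $p_0'$ are dependent, so the span of $P,P'$ contains a nonzero diagonal matrix $Y$. By the second line, it contains a nonzero matrix $X$ with equal diagonal entries. These matrices commute, since $P$ and $P'$ do. Neither is scalar, so $x\neq0$ and $y\ne z$.

Conversely, such $X$ and $Y$ are independent. Entry by entry, $[X,Y]=0$ says
$$xy=zx,\qquad [t,y]=[t,z]=0. \tag{4}$$
This implies $[2t,y+z]=0$, so all of (2) holds. ∎

## 4. Proof of the theorem

By (1), the conditions $Y\in N_g$ and $X\in N_g$ read
$$ay\bar a+bz\bar b=y+z, \tag{5}$$
$$at\bar a+bt\bar b+2\operatorname{Im}(bx\bar a)=2t. \tag{6}$$
We must decide when (4)–(6) have a solution with $x\ne0$ and $y\ne z$. We may rescale $X$ and $Y$ separately by nonzero real numbers. Since $xy=zx$ gives $|y|=|z|$, we take $|y|=|z|=1$.

For $a\neq0$ and a unit vector $v\in\operatorname{Im}\mathbb H$, we have
$$|v-a^{-1}va|=\frac{|av-va|}{|a|}=\frac{2\,|\operatorname{Im}a\times v|}{|a|}.$$
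As $v$ varies, this takes exactly the values in $[0,\,2|\operatorname{Im}a|/|a|]$. Hence
$$|v-a^{-1}va|=1\ \text{ for some unit }v\in\operatorname{Im}\mathbb H\quad\iff\quad|\operatorname{Im}a|\ge|a|/2. \tag{7}$$

**Solutions with $t=0$.** Scale so that $|x|=1$. Equation (6) says that $a$ and $bx$ are real multiples of one unit quaternion $\alpha$. Equivalently,
$$x=\beta^{-1}\alpha\quad\text{for unit quaternions }\alpha,\beta\text{ with }a\in\mathbb R\alpha,\ b\in\mathbb R\beta .$$
Now (4) says that $\alpha y\alpha^{-1}$ and $\beta z\beta^{-1}$ are the same unit vector $w$. The left side of (5) is then $(|a|^2+|b|^2)w=w$, so (5) becomes
$$w=\alpha^{-1}w\alpha+\beta^{-1}w\beta. \tag{A}$$
This forces $y\neq z$, as $|y+z|=1$. So a solution with $t=0$ exists exactly when (A) holds for some such $\alpha,\beta$ and some unit $w\in\operatorname{Im}\mathbb H$.

If $ab\ne0$, then $\operatorname{Ad}(\alpha)=\operatorname{Ad}(a)$ and $\operatorname{Ad}(\beta)=\operatorname{Ad}(b)$, and this condition is (Z1). If $b=0$, then $\beta$ is arbitrary, so $\beta^{-1}w\beta$ is an arbitrary unit vector. The condition is then that $|w-a^{-1}wa|=1$ for some unit $w$, which is (Z3) by (7). Symmetrically, $a=0$ gives (Z4).

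**Solutions with $t\ne0$.** By (4), $y$ and $z$ are distinct unit vectors in the line $\mathbb Rt$. So $z=-y$, and we scale $X$ so that $t=y$. Now (4) says that $x\in y^\perp$.

Equation (5) says $ay\bar a=by\bar b$. Equivalently, $|a|^2=|b|^2=\frac12$ and $r=a^{-1}b$ commutes with $y$.

Given this, left multiplication by $r$ preserves anticommutation with $y$, so it maps $y^\perp$ bijectively to itself. In particular $bx\bar a=a(rx)\bar a$ is imaginary. Since $2\bar a=a^{-1}$, equation (6) becomes $a(y+rx)a^{-1}=2y$, or
$$rx=2a^{-1}ya-y .$$
The right side is imaginary and has length at least $1$. So there is a nonzero solution $x\in y^\perp$ exactly when the right side is orthogonal to $y$. Thus a solution with $t\ne0$ exists exactly when $|a|=|b|$ and some unit $y\in\operatorname{Im}\mathbb H$ satisfies
$$[n,y]=0,\qquad y\perp y-2a^{-1}ya, \tag{B}$$
where $n=\operatorname{Im}r$.

The second condition in (B) says $\langle y,a^{-1}ya\rangle=\frac12$, that is, $|y-a^{-1}ya|=1$. If $n=0$, then by (7), (B) is solvable exactly when $|\operatorname{Im}a|\ge|a|/2$. If $n\neq0$, then $y=\pm n/|n|$, and (B) says $n\perp n-2a^{-1}na$; this implies $|\operatorname{Im}a|\ge|a|/2$ by (7). Either way we obtain exactly (Z2).

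**Codimension.** For $u\in\mathbb H$, let $T_u$ be the map $v\mapsto\bar uvu$ of $\operatorname{Im}\mathbb H$. It equals $|u|^2\operatorname{Ad}(u^{-1})$ if $u\ne0$. The polynomial
$$F(g)=\big(|a|^2-|b|^2\big)\,\det\big(|a|^2|b|^2I-|b|^2T_a-|a|^2T_b\big)$$
is $U$-invariant. Its first factor vanishes on (Z2), and its second vanishes on (Z1), (Z3) and (Z4). It does not vanish at the real rotation matrix with first row $(\frac35,\frac45)$, where the determinant is $-(ab)^6$.

So $F$ descends to a nonzero real analytic function on the connected manifold $M$. Its zero set contains $Z$ and is a subvariety of codimension at least one. In particular, that zero set is closed, nowhere dense and of measure zero. ∎

## References

[C] J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Differential Geom. 8 (1973), 623–628.

[E1] J.-H. Eschenburg, *Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekrümmten Orbiträumen*, Schriftenreihe Math. Inst. Univ. Münster (2) 32, 1984.

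[E2] J.-H. Eschenburg, *Almost positive curvature on the Gromoll–Meyer 7-sphere*, Proc. Amer. Math. Soc. 130 (2002), 1165–1167.

[EK] J.-H. Eschenburg and M. Kerin, *Almost positive curvature on the Gromoll–Meyer sphere*, Proc. Amer. Math. Soc. 136 (2008), 3263–3270; arXiv:0711.2987.

[GFL] S. Guo, E. X. Fang and J. Lu, *A two-stage construction of positive curvature on the Gromoll–Meyer sphere*, arXiv:2609.12882.

[GM] D. Gromoll and W. Meyer, *An exotic sphere with nonnegative sectional curvature*, Ann. of Math. 100 (1974), 401–406.

[HLY] Y.-H. He, Z. Liu and S.-T. Yau, *Positive sectional curvature on all smooth 7-spheres*, arXiv:2609.29426.

[K] M. Kerin, *On the curvature of biquotients*, arXiv:0809.4771.

[ON] B. O'Neill, *The fundamental equations of a submersion*, Michigan Math. J. 13 (1966), 459–469.

[Ou] Z. Ouyang, *A positively curved metric on the Gromoll–Meyer sphere*, arXiv:2609.11484.

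[PW] P. Petersen and F. Wilhelm, *An exotic sphere with positive sectional curvature*, arXiv:0805.0812.

[T] K. Tapp, *Flats in Riemannian submersions from Lie groups*, arXiv:math/0703389.

[W] F. Wilhelm, *An exotic sphere with positive curvature almost everywhere*, J. Geom. Anal. 11 (2001), 519–560.

[Wi] B. Wilking, *Manifolds with positive sectional curvature almost everywhere*, Invent. Math. 148 (2002), 117–141.
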